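\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathbf D}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\subjclass[2020]{35J62, 35B65, 35Q60, 78A30}
\keywords{Born-Infeld equation, point charges, light segments, mean curvature operator in the Lorentz-Minkowski space}

\title[Optimal conditions for Born-Infeld point charges]{Optimal conditions for the regularity of Born-Infeld fields generated by point charges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the equation
$$
-\dv\left(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right)=\sum_{k=1}^na_k\delta_{x_k}\quad\mbox{in }\R^N,\qquad N\ge3.
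$$
Bonheure, Colasuonno and F\"oldes proved that the energy minimizer is a classical solution away from the charges if these are far apart compared with the total positive and negative charges $Q_\pm$. We find the optimal condition of this kind, by showing that the dipole is the extremal configuration. We compute the critical distance up to an explicit factor, which tends to one as $N\to\infty$. For $N=3$ it is comparable to $(Q_+Q_-)^{1/4}$. We also find the optimal dependence on the number of charges: at mutual distances at least one, charges of size $c\,n^{-(N-2)/(N^2-N-1)}$ are always admissible, and this exponent cannot be improved.
\end{abstract}

\maketitle

\section{Introduction}
Born and Infeld \cite{BI} modified Maxwell's theory by imposing an upper bound on the electric field, so that a point charge carries finite energy. When this bound is normalized to one, the potential of a charge distribution $\varrho$ satisfies
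\begin{equation}\label{P}
-\dv\D(\nabla u)=\varrho\quad\mbox{in }\R^N,\qquad\lim_{|x|\to\infty}u(x)=0,
\end{equation}
where $\D(p):=p/\sqrt{1-|p|^2}$. The same equation prescribes the mean curvature of the graph of $u$ in the Lorentz-Minkowski space \cite{BS}. Throughout, $N\ge3$, $\varrho$ is a finite signed measure, and
$$
\X:=\{u\in\mathcal D^{1,2}(\R^N)\cap C^{0,1}(\R^N)\,:\,\|\nabla u\|_\infty\le1\}.
$$

\begin{definition}
A function $u\in\X$ is a {\it weak solution} of \eqref{P} if $\int\D(\nabla u)\cdot\nabla v\,dx=\langle\varrho,v\rangle$ for every $v\in\X$.
\end{definition}

The only candidate for a weak solution is the minimizer $u_\varrho$ in $\X$ of
$$
I_\varrho(u):=\int_{\R^N}\mathcal L(\nabla u)\,dx-\langle\varrho,u\rangle,\qquad\mathcal L(p):=1-\sqrt{1-|p|^2}.
$$
Since $\mathcal L$ is singular at $|p|=1$, it is not clear that $u_\varrho$ solves \eqref{P}. The difficulty comes from light segments. We say that $u$ has a {\it light segment from $x$ down to $y$} if $u(x)-u(y)=|x-y|>0$.

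We are interested in superpositions of point charges,
\begin{equation}\label{rho}
\varrho=\sum_{k=1}^na_k\delta_{x_k},
\end{equation}
where the points $x_k$ are distinct and the $a_k\ne0$ take both signs. We call $u_\varrho$ {\it regular} if it is a weak solution of \eqref{P}, and it is smooth with $|\nabla u_\varrho|<1$ in $\R^N\setminus\{x_1,\dots,x_n\}$. With $\omega_{N-1}$ the measure of the unit sphere of $\R^N$, we set
$$
\begin{gathered}
Q_\pm:=\sum_{\pm a_k>0}|a_k|,\qquad R_\pm:=\left(\frac{Q_\pm}{\omega_{N-1}}\right)^{\frac1{N-1}},\\
d:=\min_{a_ja_l<0}|x_j-x_l|,\qquad d_0:=\min_{j\ne l}|x_j-x_l|.
\end{gathered}
$$

For $N=3$, Kiessling \cite{K} stated that $u_\varrho$ always solves \eqref{P}. Bonheure, d'Avenia and Pomponio \cite{BDP} found a gap in the proof, and showed that $u_\varrho$ is a classical solution away from the charges when these are small or distant. Klyachin and Miklyukov \cite{KM} had earlier treated small charges in the Dirichlet problem. Bonheure, Colasuonno and F\"oldes \cite[Theorem 1.2]{BCF} gave the explicit sufficient condition
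\begin{equation}\label{bcf}
N^{\frac1{N-1}}\,\frac{N-1}{N-2}\,(R_++R_-)<d_0.
\end{equation}
Recently, Chen, Wang and Zhou \cite[Theorem 1.3]{CWZ} weakened it to
\begin{equation}\label{cwz}
A_N(R_++R_-)<d,\qquad A_N:=\int_0^\infty\frac{dt}{\sqrt{1+t^{2N-2}}}\le\frac{N-1}{N-2},
\end{equation}
a condition known for two charges from \cite[Proposition 3.10]{BCF}. In the opposite direction, Byeon, Ikoma, Malchiodi and Mari \cite{BIMM} and De Filippis and Mingione \cite{DM} constructed light segments for charge densities that blow up along a segment.

Our first result identifies the optimal condition in terms of $Q_+$, $Q_-$ and $d$.

\begin{theorem}\label{optimal}
For all $Q_\pm>0$ there is $\Lambda_N=\Lambda_N(Q_+,Q_-)\in(0,\infty)$ such that the minimizer for the dipole $Q_+\delta_x-Q_-\delta_y$ is regular if and only if $|x-y|>\Lambda_N$. Moreover, for $\varrho$ as in \eqref{rho}:
\begin{itemize}
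\item[$(i)$] if $d>\Lambda_N(Q_+,Q_-)$, then $u_\varrho$ is regular;
\item[$(ii)$] given any charges $a_1,\dots,a_n$ and any $0<\ell<\Lambda_N(Q_+,Q_-)$, the points $x_k$ can be placed so that $d=\ell$ and \eqref{P} has no weak solution.
\end{itemize}
\end{theorem}

The second result gives the size of the critical distance.

\begin{theorem}\label{size}
We have $\Lambda_N\le A_N(R_++R_-)$ and
\begin{equation}\label{twosided}
\frac1{6N}\le\frac{\Lambda_N(Q_+,Q_-)^{N-1}}{R_+R_-(R_++R_-)^{N-3}}\le56N.
\end{equation}
\end{theorem}

Thus, uniformly in the charges,
$$
\Lambda_N=\Big(1+O\Big(\frac{\log N}N\Big)\Big)\big[R_+R_-(R_++R_-)^{N-3}\big]^{\frac1{N-1}}\quad\mbox{as }N\to\infty.
$$
For $N=3$, the condition $d>13\sqrt{R_+R_-}$ is sufficient, and it is optimal up to the numerical factor. In every dimension, \eqref{bcf} and \eqref{cwz} exceed the critical distance by an unbounded factor as $Q_-/Q_+\to0$.

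The extremal configurations in Theorem \ref{optimal} concentrate the total charges near two points. If the charges are small and all separated, much more is true. For $n$ charges of equal size, \eqref{bcf} and \eqref{cwz} require this size to be of order $n^{-1}d^{N-1}$. We determine the correct power of $n$.

\begin{theorem}\label{many}
Let $\nu:=\frac{N-2}{N^2-N-1}$. There are $c,C>0$, depending only on $N$, such that:
\begin{itemize}
\item[$(i)$] if $\max_k|a_k|\le c\,n^{-\nu}d_0^{N-1}$, then $u_\varrho$ is regular;
\item[$(ii)$] for every $n\ge2$ there is a configuration of at most $n$ charges with $\max_k|a_k|\le C\,n^{-\nu}d_0^{N-1}$ for which $u_\varrho$ has a light segment and \eqref{P} has no weak solution.
\end{itemize}
\end{theorem}

In $\R^3$ the threshold is therefore $n^{-1/5}d_0^2$. We have no closed formula for $\Lambda_N$ in a fixed dimension, and we do not decide weak solvability in the borderline case $d=\Lambda_N$.

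The proofs test the equation with truncated differences of solutions, which refines the comparison principles of \cite{BS,BDP,BCF}. The lower bounds come from cutting a solution with an elliptic cone, by an argument modelled on Kato's inequality \cite{Kato}. The charge of this cone has the filamentary singularity of the examples in \cite{BIMM,DM}. Theorem \ref{many}$(i)$ uses the two-point maximum principle of \cite{IL,AC}. Since the maximum may be attained at the charges, we replace the usual test on second derivatives with a mean value inequality at a definite scale.

Section \ref{S2} contains known results and elementary inequalities. Theorems \ref{optimal}, \ref{size} and \ref{many} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}, respectively.

\section{Preliminaries}\label{S2}

We denote by $c,C$ positive constants that depend only on $N$, and by $\varrho^\pm$ the positive and negative parts of $\varrho$. When convenient we write $x=(x',z)\in\R^{N-1}\times\R$.

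\begin{proposition}[Lemma 2.1 and Propositions 2.3, 2.6, 2.7 of \cite{BDP}]
Functions in $\X$ vanish at infinity. The minimizer $u_\varrho$ exists and is unique, and any weak solution coincides with it. Moreover $|\nabla u_\varrho|<1$ a.e., $\D(\nabla u_\varrho)\in L^1(\R^N)+L^2(\R^N)$, and
\begin{equation}\label{VI}
\langle\varrho,T\rangle\le\int_{\R^N}\D(\nabla u_\varrho)\cdot\nabla T\,dx\quad\mbox{whenever }u_\varrho+T\in\X.
\end{equation}
\end{proposition}

\begin{lemma}[Lemma 3.6 of \cite{BCF}]\label{emb}
For all $u\in\X$, $\|u\|_\infty^N\le C\|\nabla u\|_2^2$.
\end{lemma}

\begin{theorem}[Proposition 1.1, Theorem 3.2 and Corollary 4.2 of \cite{BS}]\label{BS}
Let $B$ be a ball and let $u$ be $1$-Lipschitz on $\overline B$. The integral $\int_B\mathcal L(\nabla v)\,dx$ has a unique minimizer $\bar u$ among the $1$-Lipschitz functions equal to $u$ on $\partial B$. Every light segment of $\bar u$ extends to one with both endpoints on $\partial B$. If there is none, then $\bar u$ is smooth, $|\nabla\bar u|<1$ and $\dv\D(\nabla\bar u)=0$ in $B$.
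\end{theorem}

For $|p|,|q|<1$ and any unit vector $e$,
\begin{align}
(\D(p)-\D(q))\cdot(p-q)&\ge|p-q|^2,\label{mon1}\\
(\D(p)-\D(q))\cdot(p-q)&\ge\frac{((p-q)\cdot e)^2}{(1-(q\cdot e)^2)^{3/2}}\quad\mbox{if }p\cdot e\ge q\cdot e\ge0.\label{mon2}
\end{align}
Indeed, the Jacobian $\D'(p)$ has inverse $\sqrt{1-|p|^2}\,(\mathrm{Id}-p\otimes p)\le\mathrm{Id}$. Hence $\D'(p)\xi\cdot\xi\ge|\xi|^2$ and, by the Cauchy-Schwarz inequality, $(\xi\cdot e)^2\le(1-(p\cdot e)^2)^{3/2}\,\D'(p)\xi\cdot\xi$. It remains to integrate from $q$ to $p$.

Finally, we recall the radial solutions. For $R>0$ let
$$
s_R(r):=\big(1+(r/R)^{2N-2}\big)^{-1/2},\qquad f_R(r):=\int_0^rs_R(t)\,dt,\qquad\tau_R(r):=r-f_R(r).
$$
The function $V_R(x):=A_NR-f_R(|x|)$ satisfies $\D(\nabla V_R)=-R^{N-1}x/|x|^N$, so it is the weak solution for the charge $\omega_{N-1}R^{N-1}\delta_0$. With $Z:=(r/R)^{2N-2}$ we have $\frac Z{2(1+Z)}\le1-s_R(r)\le\frac Z2$. Therefore
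\begin{equation}\label{tau}
\frac{rZ}{(4N-2)(1+Z)}\le\tau_R(r)\le\frac{rZ}{4N-2}.
\end{equation}

\section{The optimal condition}\label{S3}

Given a function $\varphi$ vanishing at infinity and $s<t$, we set
$$
\varphi^{[s,t]}:=\min\{\max\{\varphi,s\},t\}-\min\{\max\{0,s\},t\}.
$$
This truncation vanishes at infinity, and its modulus is at most $t-s$.

\begin{lemma}\label{level}
Let $\varrho,\sigma$ be finite measures and $T:=(u_\varrho-u_\sigma)^{[s,t]}$. Then
$$
\|\nabla T\|_2^2\le\int_{\R^N}(\D(\nabla u_\varrho)-\D(\nabla u_\sigma))\cdot\nabla T\,dx\le\langle\varrho-\sigma,T\rangle.
$$
In particular, $\langle\varrho-\sigma,T\rangle>0$ unless $T\equiv0$.
\end{lemma}

\begin{proof}
Almost everywhere, $\nabla T$ equals either $\nabla u_\varrho-\nabla u_\sigma$ or $0$. Hence $u_\varrho-T$ and $u_\sigma+T$ belong to $\X$. Add the two resulting instances of \eqref{VI} and use \eqref{mon1}.
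\end{proof}

It follows that the dipole produces the largest potential difference, among all measures.

\begin{proposition}\label{extremal}
Let $\varrho^\pm(\R^N)\le Q_\pm$. Then $-A_NR_-\le u_\varrho\le A_NR_+$. Moreover, if $x\ne y$ and $\sigma:=Q_+\delta_x-Q_-\delta_y$, then
$$
u_\varrho(x)-u_\varrho(y)\le u_\sigma(x)-u_\sigma(y).
$$
\end{proposition}

\begin{proof}
Let $\varphi:=u_\varrho-u_\sigma$ and suppose that $\varphi(x)>\varphi(y)$. Choose $\varphi(y)\le s<t\le\varphi(x)$ with $0\notin(s,t)$, and let $T:=\varphi^{[s,t]}$. If $s\ge0$, then $0=T(y)\le T\le T(x)$, so $\langle\varrho,T\rangle\le Q_+T(x)=\langle\sigma,T\rangle$. If $t\le0$, then $T(y)\le T\le T(x)=0$, so $\langle\varrho,T\rangle\le Q_-|T(y)|=\langle\sigma,T\rangle$. Both cases contradict Lemma \ref{level}.

The same argument with $\sigma=Q_+\delta_x$, $s=0$ and $t=\varphi(x)$ rules out $\varphi(x)>0$. Thus $u_\varrho(x)\le V_{R_+}(0)=A_NR_+$. The lower bound follows by changing signs.
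\end{proof}

Let $\mathcal S$ be the set of distances $|x-y|$ at which the minimizer for $Q_+\delta_x-Q_-\delta_y$ has a light segment from $x$ down to $y$. We define
$$
\Lambda_N(Q_+,Q_-):=\sup(\mathcal S\cup\{0\}).
$$

\begin{lemma}\label{Lambda}
We have $\mathcal S=(0,\Lambda_N]$ and $\Lambda_N\le A_N(R_++R_-)$. If $\varrho^\pm(\R^N)\le Q_\pm$, no light segment of $u_\varrho$ is longer than $\Lambda_N(Q_+,Q_-)$. The function $\Lambda_N$ is symmetric, nondecreasing in each variable, homogeneous of degree $\frac1{N-1}$, and continuous.
\end{lemma}

\begin{proof}
Suppose that $u_\varrho$ has a light segment of length $\ell$. Its subsegments are light, so Proposition \ref{extremal} gives $(0,\ell]\subset\mathcal S$ and $\ell\le A_N(R_++R_-)$. This proves the bounds and the monotonicity, and shows that $\mathcal S$ is an interval.

Let $\sigma,\sigma'$ be the dipoles with the same $x$ and with negative charges at $y,y'$, and let $\varphi:=u_\sigma-u_{\sigma'}$. By Lemma \ref{emb} applied to $\varphi/2$, and by Lemma \ref{level},
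$$
\|\varphi\|_\infty^N\le C\langle\sigma-\sigma',\varphi\rangle\le CQ_-|y-y'|.
$$
Hence $\mathcal S$ is closed in $(0,\infty)$. Symmetry and homogeneity come from the maps $u\mapsto-u$ and $u\mapsto\lambda u(\cdot/\lambda)$. Monotonicity and homogeneity imply continuity.
\end{proof}

The next statement is essentially contained in \cite{K,BDP,BIMM}. We give a short proof of the form that we need.

\begin{proposition}\label{regular}
Let $\varrho$ be as in \eqref{rho}. Every light segment of $u_\varrho$ extends to a light segment from a positive charge down to a negative one. Moreover, $u_\varrho$ is regular if and only if it has no light segments.
\end{proposition}

\begin{proof}
Write $u=u_\varrho$.

{\it Step 1: Local comparison.} Let $B$ be a ball containing no positive charge, and let $\bar u$ be as in Theorem \ref{BS}. Set $T:=(u-\bar u)_+$ in $B$ and $T:=0$ outside. Comparing $\bar u$ with $\bar u+T$ gives $\int_{\{T>0\}}\mathcal L(\nabla\bar u)\le\int_{\{T>0\}}\mathcal L(\nabla u)$. Since $\langle\varrho,T\rangle\le0$, we get $I_\varrho(u-T)\le I_\varrho(u)$. So $T=0$, that is, $u\le\bar u$. If $B$ contains no charge at all, then $u=\bar u$ by symmetry.

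{\it Step 2: Endpoints.} As $u$ is bounded, a light segment extends to a maximal one, say from $x$ down to $y$. Suppose that $x$ is not a positive charge. Take $B=B_r(x)$ with $r<|x-y|$ and without positive charges, and let $\zeta:=\partial B\cap\overline{xy}$. Then $\bar u(x)\ge u(x)=\bar u(\zeta)+r$, so $\overline{x\zeta}$ is a light segment of $\bar u$. By Theorem \ref{BS}, $u(2x-\zeta)=\bar u(2x-\zeta)=u(x)+r$, against maximality. In the same way $y$ is a negative charge.

{\it Step 3: Regularity.} A regular minimizer clearly has no light segments. Conversely, suppose that $u$ has none. By Step 1 and Theorem \ref{BS}, away from the charges $u$ is a smooth solution with $|\nabla u|<1$.

Let $v$ belong to the linear span of $\X$ and vanish at all the $x_k$. Test the equation with $\operatorname{sign}(v)(|v|-\varepsilon)_+$, which has compact support away from the charges, and let $\varepsilon\to0$. We obtain $\int\D(\nabla u)\cdot\nabla v=0$. Hence there are numbers $c_k$ with $\int\D(\nabla u)\cdot\nabla v=\sum_kc_kv(x_k)$ for all $v\in\X$, and \eqref{VI} becomes
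$$
\sum_k(c_k-a_k)(v(x_k)-u(x_k))\ge0\quad\mbox{for all }v\in\X.
$$
We have $|u(x_j)-u(x_l)|<|x_j-x_l|$ for $j\ne l$. By Lipschitz extension, every vector close to $(u(x_k))_k$ equals $(v(x_k))_k$ for some $v\in\X$. Thus $c_k=a_k$.
\end{proof}

The following observation is due to \cite{BIMM}.

\begin{lemma}\label{string}
Suppose that $u_\varrho$ has a light segment from $x$ down to $y$, and let $\sigma:=\varrho+\varepsilon(\delta_x-\delta_y)$ with $\varepsilon>0$. Then $u_\sigma=u_\varrho$, and there is no weak solution for the charge $\sigma$.
\end{lemma}

\begin{proof}
The function $u_\varrho$ minimizes $I_\varrho(v)$ and maximizes $v(x)-v(y)$, so it minimizes $I_\sigma$. By \eqref{VI} with $T=-u_\varrho$, we have $\int\D(\nabla u_\varrho)\cdot\nabla u_\varrho\le\langle\varrho,u_\varrho\rangle<\langle\sigma,u_\varrho\rangle$.
\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem \ref{optimal}]
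The positivity of $\Lambda_N$ is part of Theorem \ref{size}, whose proof does not use the present theorem. By Proposition \ref{regular}, a minimizer that is not regular has a light segment of length at least $d$. So Lemma \ref{Lambda} gives $(i)$ and the statement on dipoles.

For $(ii)$, choose $0<\varepsilon<\min_k|a_k|$ with $\ell<\ell':=\Lambda_N(Q_+-\varepsilon,Q_--\varepsilon)$. Let $|x-y|=\ell'$ and $\sigma:=(Q_+-\varepsilon)\delta_x-(Q_--\varepsilon)\delta_y$. Going from $x$ to $y$ along the segment, place first all the positive charges and then all the negative ones. Let the last positive charge $x_j$ and the first negative charge $x_l$ be at distance $\ell$. Set $\varrho':=\varrho-\varepsilon(\delta_{x_j}-\delta_{x_l})$ and $\varphi:=u_\sigma-u_{\varrho'}$.

Since $\overline{xy}$ is light for $u_\sigma$, the function $\varphi$ is nonincreasing from $x$ to $y$. Suppose that $\varphi(x_j)>\varphi(x_l)$, and let $T:=\varphi^{[\varphi(x_l),\varphi(x_j)]}$. Then $T=T(x)$ at all positive charges and $T=T(y)$ at all negative ones. So $\langle\sigma-\varrho',T\rangle=0$, against Lemma \ref{level}. Therefore $u_{\varrho'}$ has a light segment from $x_j$ down to $x_l$, and Lemma \ref{string} concludes the proof.
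\end{proof}

\section{The size of the critical distance}\label{S4}

By Lemma \ref{Lambda}, any measure whose minimizer has a light segment gives a lower bound for $\Lambda_N$. We produce such measures with the following lemma.

\begin{lemma}\label{cut}
Let $u$ be a weak solution for a finite measure $\varrho$. Let $0<k<1$ and
$$
\psi(x',z):=t_*+\sqrt{(z-z_*)^2+k^2|x'|^2},\qquad\beta_k:=\frac{1+(N-2)k^2}{k\sqrt{1-k^2}},
$$
where $t_*,z_*\in\R$. Let $B$ be a ball with $u\le\psi$ on $\partial B$, and let $E:=\{x\in B:\psi<u\}$. Define $v:=\psi$ in $E$ and $v:=u$ elsewhere. Then $v=u_\sigma$ for a finite measure $\sigma$ such that
$$
(\sigma-\varrho)^\pm(\R^N)\le M:=\beta_k\int_E\frac{dx}{|x'|}+\varrho^+(E).
$$
\end{lemma}

\begin{proof}
Clearly $v\in\X$. A direct computation gives
$$
\D(\nabla\psi)=\frac{(k^2x',\,z-z_*)}{k\sqrt{1-k^2}\,|x'|},\qquad\dv\D(\nabla\psi)=\frac{\beta_k}{|x'|}.
$$
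Since $N\ge3$, both are locally integrable and the second identity holds in the sense of distributions.

Let $0\le\eta\in C_c^\infty(\R^N)$. Set $\chi:=\min\{1,(u-\psi)_+/\varepsilon\}$ in $B$ and $\chi:=0$ outside. Test the equation for $\psi$ with $\eta\chi$, test the one for $u$ with $\eta(1-\chi)$, and add. The term $\int\eta\,(\D(\nabla\psi)-\D(\nabla u))\cdot\nabla\chi$ is nonpositive by \eqref{mon1}. Letting $\varepsilon\to0$, we find
$$
\int_{\R^N}\D(\nabla v)\cdot\nabla\eta\,dx\ge\int_{\R^N\setminus E}\eta\,d\varrho-\beta_k\int_E\frac\eta{|x'|}\,dx.
$$
Hence $\sigma:=-\dv\D(\nabla v)$ is a measure, and $(\sigma-\varrho)^-$ has mass at most $M$. Now $\sigma-\varrho$ is the divergence of an integrable field with compact support. So it has total mass zero, and $(\sigma-\varrho)^+$ also has mass at most $M$. For the same reason, Lipschitz test functions are allowed by mollification. Thus $v$ is the weak solution for $\sigma$.
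\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem \ref{size}]
The first bound is in Lemma \ref{Lambda}. By symmetry we may assume that $\lambda:=R_-/R_+\le1$.

{\it Step 1: The flux needed by a light segment.} Let $\ell\in\mathcal S$ and $|e|=1$, and let $u$ be the minimizer for $Q_+\delta_0-Q_-\delta_{\ell e}$. Set
$$
R:=R_+,\qquad r:=\Big(1-\frac1{2N}\Big)\ell,\qquad\tau:=\tau_R(r),\qquad\kappa^2:=\frac\tau{Nr}\le\frac1N.
$$
Let $\varphi:=V_R-u$ and $T:=\varphi^{[\varphi(0),\varphi(0)+\tau]}$. By Lemma \ref{level},
$$
\int_{\R^N}(\D(\nabla V_R)-\D(\nabla u))\cdot\nabla T\,dx\le Q_-\tau.
$$
By \eqref{mon2} with the unit vector $-x/|x|$, the integrand is at least $(1-s_R^2)^{-3/2}(\partial_tT)_+^2$, where $t=|x|$. Moreover,
$$
t^{N-1}(1-s_R^2)^{-3/2}=\frac{R^{N-1}}{s_R(1-s_R^2)}\ge\frac{R^{N-1}}{2(1-s_R)}.
$$
Since $\int_0^r(1-s_R)\,dt=\tau$, the Cauchy-Schwarz inequality along rays gives
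$$
Q_-\tau\ge\frac{R^{N-1}}{2\tau}\int_{S^{N-1}}(T(r\omega)-T(0))^2\,d\omega.
$$
Now $u(r\omega)\le u(0)-\ell+|r\omega-\ell e|$, and
$$
|r\omega-\ell e|=\sqrt{(\ell-r)^2+r\ell|\omega-e|^2}\le\ell-r+Nr|\omega-e|^2.
$$
Hence $T(r\omega)-T(0)\ge\tau(1-|\omega-e|^2/\kappa^2)_+$. In the variable $h=|\omega-e|$, the surface measure is $\omega_{N-2}h^{N-2}(1-h^2/4)^{(N-3)/2}dh$. We have $(1-h^2/4)^{(N-3)/2}\ge7/8$ for $h\le\kappa$, and $\omega_{N-2}\ge\omega_{N-1}/2$. Therefore
$$
R_-^{N-1}\ge\frac7{32}(R\kappa)^{N-1}\int_0^1(1-h^2)^2h^{N-2}\,dh=\frac{7(R\kappa)^{N-1}}{4(N^2-1)(N+3)}\ge\Big(\frac{R\kappa}6\Big)^{N-1}.
$$
That is, $\kappa\le6\lambda$.

{\it Step 2: The upper bound.} Let $\zeta:=(\ell/R)^{N-1}$. Then $(r/R)^{N-1}\ge e^{-1/2}\zeta\ge\frac35\zeta$, and \eqref{tau} yields
$$
6\lambda\ge\kappa\ge\frac1{2N}\cdot\frac{\frac35\zeta}{\sqrt{1+(\frac35\zeta)^2}}.
$$
Since $A_N^{N-1}\le4$, Lemma \ref{Lambda} gives $\zeta\le4(1+\lambda)^{N-1}$. So the square root is at most $\frac{13}5(1+\lambda)^{N-1}$, and $\zeta\le4(1+\lambda)^{N-1}\min\{1,13N\lambda\}$. Consequently,
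$$
\frac{\ell^{N-1}}{R_+R_-(R_++R_-)^{N-3}}\le4(1+\lambda)^2\min\Big\{\frac1\lambda,13N\Big\}\le4(13N+3)\le56N.
$$

{\it Step 3: A measure with a light segment.} Now let $R,b>0$ be arbitrary, and set $S:=R+b$, $\mu:=b/S$ and $\ell:=S\mu^{1/N}$. We apply Lemma \ref{cut} in a large ball, with
$$
u=V_R,\qquad k^2=\frac{N-2}{N-1},\qquad z_*=\ell,\qquad t_*=V_R(0)-\ell.
$$
On the segment from $0$ to $(0,\ell)$ we have $\psi=V_R(0)-z\le V_R$. So this segment is light for $v$, and $0\notin E$.

We claim that $E\subset\{0<z<2\ell,\ k|x'|<b\}$. A point of $E$ satisfies
\begin{equation}\label{inE}
\sqrt{(z-\ell)^2+k^2|x'|^2}<\ell-f_R(|z|),
\end{equation}
whence $0<z<2\ell$. Let $z_0:=R\mu^{1/N}$ and $t_0:=R\mu^{2-1/N}/(4N-2)$. By \eqref{tau}, $\tau_R\le t_0$ on $[0,z_0]$. Since $R\mu=b(1-\mu)\le b$, we have
$$
t_0\le\frac b{10},\qquad t_0z_0\le\frac{b^2}{10},\qquad\ell-z_0=b\mu^{1/N}\le b-\frac{R\mu}N\le b-t_0.
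$$
For $z\ge z_0$, \eqref{inE} gives $k|x'|<\ell-z_0+t_0\le b$. For $z\le z_0$, it gives
$$
k^2|x'|^2<\tau_R(z)\big(2(\ell-z)+\tau_R(z)\big)\le t_0(2z_0+2b)<b^2.
$$
This proves the claim. Next, $k^{N-1}\ge1/2$, and $\omega_{N-2}/\omega_{N-1}\le\sqrt{(N-1)/(2\pi)}$ by the log-convexity of the Gamma function. Thus
$$
M\le\frac{2\ell\,\beta_k\,\omega_{N-2}}{N-2}\Big(\frac bk\Big)^{N-2}\le\frac{4N}{\sqrt{N-1}}\,\omega_{N-2}\,\ell\,b^{N-2}\le\frac{8N}5\,\omega_{N-1}\,\ell\,b^{N-2}.
$$

{\it Step 4: The lower bound.} Let $\theta:=(2N)^{-1/(N-1)}$ and $R:=\theta R_+$, and choose $b$ so that $b^{N-1}(R+b)=(\theta R_-)^N$. Then
$$
\ell\,b^{N-2}=(\theta R_-)^{N-1},\qquad\ell^{N-1}=\theta R_-S^{N-2}.
$$
The first identity gives $M\le\frac45Q_-$. Hence $\sigma^-(\R^N)\le Q_-$ and $\sigma^+(\R^N)\le\frac{Q_+}{2N}+M\le Q_+$, so that $\Lambda_N\ge\ell$ by Lemma \ref{Lambda}. Finally, $\theta R_-=b^{1-1/N}S^{1/N}\le b+S/N$, and so $\theta(R_++R_-)\le(1+1/N)S$. Therefore
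$$
\Lambda_N^{N-1}\ge\frac{R_-(R_++R_-)^{N-2}}{2N(1+1/N)^{N-2}}\ge\frac{R_+R_-(R_++R_-)^{N-3}}{6N}.\qedhere
$$
\end{proof}

\section{The dependence on the number of charges}\label{S5}

Near a plane of slope $s$, and after an anisotropic rescaling, the equation is a perturbation of Laplace's equation. The next lemma states that the mean value inequality for the rescaled solution can only fail in the presence of enough negative charge.

\begin{lemma}\label{mean}
There are $c_1\in(0,\frac14)$ and $c_2>0$, depending only on $N$, with the following property. Let $u=u_\varrho$, $x_0\in\R^N$, $r>0$, $\frac12\le s<1$ and $0<\eta\le1$. Set $w:=(1-s^2)^{-1/2}$, $\lambda:=c_1\eta^7$ and, for $\xi=(\xi',\xi_N)\in\overline{B_1}$,
$$
\Phi(\xi):=\lambda r\Big(\frac{\xi'}w,\xi_N\Big),\qquad U_{x_0}(\xi):=\frac{w^2}{\lambda^2r}\big[u(x_0+\Phi(\xi))-u(x_0)-s\lambda r\xi_N\big].
$$
Let $g$ be $8$-Lipschitz on $\overline{B_1}$, with $g(0)=0$. If $g\le U_{x_0}$ on $\partial B_1$ and the mean value of $g$ on $\partial B_1$ is at least $\eta$, then
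$$
\varrho^-(x_0+\Phi(B_1))\ge c_2\,\eta^{15N}r^{N-1}w^{2-N}.
$$
\end{lemma}

\begin{proof}
{\it Step 1: A subsolution.} Let $H$ be harmonic in $B_1$ and equal to $g$ on $\partial B_1$. By Poisson's formula, $|H((1-\theta)\xi)-g(\xi)|\le C\sqrt\theta$ for $|\xi|=1$. Take $\theta=c\eta^2$, so that this is at most $\eta/4$, and set
$$
\Psi(\xi):=H((1-\theta)\xi)+\frac\eta4(|\xi|^2-2).
$$
Then $\Psi\le U_{x_0}$ on $\partial B_1$, $\Psi(0)\ge\eta/2$ and $\Delta\Psi=N\eta/2$. The interior estimates for $H$ give $|\nabla\Psi|\le C\eta^{-2}$ and $|D^2\Psi|\le C\eta^{-4}$. On $E:=x_0+\Phi(B_1)$ define
$$
\psi(x_0+\Phi(\xi)):=u(x_0)+s\lambda r\xi_N+\lambda^2rw^{-2}\Psi(\xi),
$$
and let $\delta:=\lambda\sup|\nabla\Psi|\le Cc_1\eta^5$. We have $\nabla'\psi=\lambda w^{-1}\nabla'\Psi$ and $\partial_z\psi=s+\lambda w^{-2}\partial_N\Psi$. So, for $c_1$ small, $\partial_z\psi>0$, and both $1-|\nabla\psi|^2$ and $1-(\partial_z\psi)^2$ equal $w^{-2}(1+O(\delta))$. For $i,j<N$, the second derivatives are $\psi_{ij}=\Psi_{ij}/r$, $\psi_{iz}=\Psi_{iN}/(rw)$ and $\psi_{zz}=\Psi_{NN}/(rw^2)$. Since $w^{-2}+s^2=1$, we obtain
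$$
\sqrt{1-|\nabla\psi|^2}\,\dv\D(\nabla\psi)=\Delta\psi+\frac{D^2\psi\,\nabla\psi\cdot\nabla\psi}{1-|\nabla\psi|^2}=\frac{\Delta\Psi+O(\delta|D^2\Psi|)}r.
$$
The error term is at most $Cc_1\eta$. Hence $\dv\D(\nabla\psi)\ge0$ if $c_1$ is small.

{\it Step 2: The flux.} Let $h:=\lambda^2rw^{-2}\eta/4$. Set $T:=\min\{(\psi-u)_+,h\}$ in $E$ and $T:=0$ outside. Then $u+T\in\X$, and \eqref{VI} together with Step 1 gives
$$
\int_E(\D(\nabla\psi)-\D(\nabla u))\cdot\nabla T\,dx\le h\,\varrho^-(E).
$$
By \eqref{mon2}, the integrand is at least $cw^3(\partial_zT)_-^2$.

Let $t:=\lambda\eta/16$, and consider the disc $\{\xi_N=t,\ |\xi'|\le t\}$. There, since $u$ is $1$-Lipschitz and $1-s\le w^{-2}$,
$$
U_{x_0}(\xi)\le\frac1\lambda\Big(\xi_N+\frac{|\xi'|^2}{2\xi_N}\Big)\le\frac\eta8,\qquad\Psi(\xi)\ge\frac\eta2-\frac{\delta\eta}8\ge\frac{3\eta}8.
$$
So $T=h$ on the corresponding disc of $E$, which has radius $\lambda rt/w$. Starting from this disc in the direction of increasing $z$, the function $T$ falls to $0$ within a length $\lambda r$. By the Cauchy-Schwarz inequality along these lines,
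$$
h\,\varrho^-(E)\ge cw^3\frac{h^2}{\lambda r}\Big(\frac{\lambda rt}w\Big)^{N-1}.
$$
Hence $\varrho^-(E)\ge c\lambda^{2N-1}\eta^Nr^{N-1}w^{2-N}$, and the lemma follows.
\end{proof}

\begin{proof}[$\bullet$ Proof of Theorem \ref{many}$(i)$]
By scaling, we may assume that $d_0=1$. Write $u=u_\varrho$, $a:=\max_k|a_k|$ and $L:=1+4(R_++R_-)$. By Proposition \ref{extremal}, the oscillation of $u$ is at most $L/2$. Suppose that $u$ is not regular. By Proposition \ref{regular}, it has a light segment of length $1$.

{\it Step 1: A concave modulus.} Let $W\ge4$ be a number to be chosen, and let $\beta:=1/(15N)$. For $\frac14\le r\le2L$ set
$$
F(r):=r-\frac1{W^2}\int_{1/2}^r\big[2+(t/L)^\beta-(4t)^{-\beta}\big]dt.
$$
The bracket lies between $1$ and $4$. Thus $F(r)\ge r$ for $r\le\frac12$, $F(r)\ge L/2$ for $r\ge L$, and $F(1)<1$. Since $u$ vanishes at infinity, the function $u(x)-u(y)-F(|x-y|)$ attains a positive maximum on the set $\frac14\le|x-y|\le2L$. Let $(\bar x,\bar y)$ be a maximum point. Then $r:=|\bar x-\bar y|\in(\frac12,L)$, and we may assume that $\bar x-\bar y=re_N$.

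Let $s:=F'(r)\ge\frac34$ and $w:=(1-s^2)^{-1/2}$. Then $W/3\le w\le W$, and
$$
F''\le-\frac\varepsilon{w^2r}\quad\mbox{on }\Big[\frac r2,\frac{3r}2\Big],\qquad\mbox{where }\varepsilon:=\frac\beta{27}\big[(r/L)^\beta+r^{-\beta}\big]\le1.
$$

{\it Step 2: There is charge near $\bar x$ or $\bar y$.} We use the notation of Lemma \ref{mean}, with $\eta:=\varepsilon/N$. Let $\xi,\zeta\in\overline{B_1}$. The distance between $\bar x+\Phi(\xi)$ and $\bar y+\Phi(\zeta)$ lies between $t:=r+\lambda r(\xi_N-\zeta_N)$ and $t+\lambda^2rw^{-2}|\xi'-\zeta'|^2$. Maximality, the bound $0\le F'\le1$ and Taylor's formula give
$$
U_{\bar x}(\xi)-U_{\bar y}(\zeta)\le|\xi'-\zeta'|^2-\frac\varepsilon2(\xi_N-\zeta_N)^2.
$$
Write $\zeta^*:=(\zeta',-\zeta_N)$. Since $(\xi_N+\zeta_N)^2\ge4\xi_N^2-4|\xi-\zeta|$, we deduce that
$$
U_{\bar x}(\xi)+2\varepsilon\xi_N^2\le U_{\bar y}(\zeta^*)+4|\xi-\zeta|.
$$
Let $g(\xi)$ be the minimum of the right-hand side over $\zeta\in\overline{B_1}$. Then $g$ is $4$-Lipschitz and $U_{\bar x}(\xi)+2\varepsilon\xi_N^2\le g(\xi)\le U_{\bar y}(\xi^*)$. In particular, $g(0)=0$.

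If the mean of $g$ on $\partial B_1$ is at least $\eta$, we apply Lemma \ref{mean} at $\bar y$, with the function $g(\xi^*)$. Otherwise, $2\varepsilon\xi_N^2-g(-\xi)$ has mean at least $\eta$ and lies below $-U_{\bar x}(-\xi)$. We then apply the lemma to the minimizer $-u(-\,\cdot)$ at $-\bar x$. In both cases, a translate $E$ of $\Phi(B_1)$ satisfies
$$
|\varrho|(E)\ge c\,\varepsilon^{15N}r^{N-1}W^{2-N}\ge c\Big(\frac rL+\frac1r\Big)r^{N-1}W^{2-N}.
$$

{\it Step 3: Counting the charges.} The set $E$ lies in a cylinder of height $r$ and radius $3r/W$. So it contains at most $Cr(1+(r/W)^{N-1})$ charges. As $N\ge3$ and $r\ge\frac12$, we get
\begin{equation}\label{count}
\frac rL+\frac1r\le C_0\Big(\frac{aL}W\cdot\frac rL+aW^{N-2}\cdot\frac1r\Big),
\end{equation}
with $C_0=C_0(N)\ge1$. Choose $W:=4C_0(1+aL)$. Since $L\le1+C(na)^{1/(N-1)}$,
$$
aW^{N-2}\le C\Big(a+a^{N-1}+(an^\nu)^{\frac{N^2-N-1}{N-1}}\Big).
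$$
If $an^\nu$ is small enough, then $aW^{N-2}<1/C_0$, and \eqref{count} is impossible.
\end{proof}

For the optimality, we first build a strong field with a density of order $1/|x'|$ made of small charges. Then we insert a small dipole in this field.

\begin{proof}[$\bullet$ Proof of Theorem \ref{many}$(ii)$]
For $n$ in a bounded range, a dipole suffices, by Theorem \ref{optimal} and Lemma \ref{string}. Let $m\ge32\sqrt N$ be an integer, and let $L$ be an even integer between $m^{\frac{N-1}{N-2}}$ and $2m^{\frac{N-1}{N-2}}$. Define
$$
\mathcal P:=\bigcup_{j\ge0,\ 2^{jN}m\le L}\big\{(x',z)\in2^j\mathbb Z^N\,:\,|x'|\le3\cdot2^{(j+1)N}m,\ 0<z\le2L\big\}.
$$
This set has at most $C\sum_jLm^{N-1}2^{jN(N-2)}\le CL^{N-1}m\le Cm^{1/\nu}$ points. Let $K=K(N)$ be a constant to be chosen. Let $\varrho_0$ consist of the charge $K/m$ at each point of $\mathcal P$, and the charge $-K/m$ at each of the mirror points across $\{z=0\}$. By uniqueness, $u:=u_{\varrho_0}$ is odd in $z$. Taking $T=u_-\mathbf 1_{\{z>0\}}$ in \eqref{VI} shows that $u\ge0$ for $z\ge0$.

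{\it Step 1: The field is strong on the axis.} We claim that, if $K$ is large,
\begin{equation}\label{claim}
u(x',z)+\sqrt{m^2+|x'|^2/2+(z-L)^2}\ge L\quad\mbox{for }z\ge0.
\end{equation}
Otherwise the left-hand side has a minimum $t_0<L$ on $\{z\ge0\}$, at some point $\bar x$. Set $q:=(\bar x'/2,L)$ and $R^2:=m^2+|\bar x'|^2/4$. Then
$$
R^2+|x-q|^2=m^2+\tfrac12|x'|^2+(z-L)^2+\tfrac12|x'-\bar x'|^2.
$$
Hence $u\ge H:=t_0-\sqrt{R^2+|x-q|^2}$ for $z\ge0$, with equality at $\bar x$. In particular, $m\le R<L$.

In the Lorentz-Minkowski space, the point $P:=(t_0,q)$ lies in the future of $X:=(u(\bar x),\bar x)$, at proper time $R$. Choose Lorentz coordinates $(\tilde t,\tilde x)$ in which $X=(0,0)$ and $P=(R,0)$. The graph of $H$ becomes $\tilde t=R-\sqrt{R^2+|\tilde x|^2}$. Let $G$ be the function of $x$ whose graph is
$$
\tilde t=\tfrac34R-\sqrt{R^2/4+|\tilde x|^2}.
$$
This is a hyperboloid of radius $R/2$ lying in the past of $P$. So $-\dv\D(\nabla G)=2N/R$ and $G\le t_0-|x-q|$. The region above the graph of $H$ and below that of $G$ is contained in $\{|\tilde x|\le3R/2\}$. Since Lorentz transformations preserve volume, $\int(G-H)_+\,dx\le CR^{N+1}$.

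The function $T:=(G-u)_+\mathbf 1_{\{z>0\}}$ has compact support in $B_L(q)\subset\{0<z<2L\}$, and $u+T\in\X$. By \eqref{VI} and \eqref{mon1},
\begin{equation}\label{up}
\langle\varrho_0,T\rangle\le\int\D(\nabla G)\cdot\nabla T\,dx=\frac{2N}R\int T\,dx\le CR^N.
\end{equation}

We now bound $T$ from below. The point $(\hat t,\hat x):=X+(P-X)/4$ lies on the graph of $G$. Since $G$ and $u$ are $1$-Lipschitz,
$$
G(x)-u(x)\ge f(x):=\hat t-u(\bar x)-|x-\bar x|-|x-\hat x|.
$$
The integral of $f_+$ is the volume of the causal diamond $\{|\tilde x|<\tilde t<R/4-|\tilde x|\}$, and so it equals $cR^{N+1}$. The set $S:=\{f>0\}$ is an ellipsoid with foci $\bar x,\hat x$ and minor semi-axes $R/8$. It lies within distance $R/8$ of the segment joining its foci, so $|x'|\le3R$ on $S$. Moreover $G>u(\bar x)\ge0$ on $S$, so $S\subset B_L(q)$.

Take $j\ge0$ with $2^{jN}m\le R<2^{(j+1)N}m$. Then $S\cap2^j\mathbb Z^N\subset\mathcal P$, and the cubes of this lattice have diameter at most $R/32$. Let $S_\theta$ be the dilation of $S$ about its center by the factor $\theta$. Each cube meeting $S_{1/4}$ lies in $S_{1/2}$, where $f\ge\frac12\max f$ by concavity and symmetry. Therefore
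$$
\langle\varrho_0,T\rangle\ge\frac Km\,2^{-jN}|S_{1/4}|\,\frac{\max f}2\ge\frac{cK}R\int f_+\,dx\ge cKR^N.
$$
For $K$ large this contradicts \eqref{up}, and \eqref{claim} is proved.

{\it Step 2: A nearby function with a light segment.} If $u$ has a light segment, we set $\varrho:=\varrho_0$ and pass to Step 4. Otherwise $u$ is a weak solution, by Proposition \ref{regular}. By \eqref{claim}, $u(0,L/2)-u(0,0)\ge L/2-m^2/L$. So $u$ increases by at least $1-2m^2/L^2$ along some unit segment of the axis. Move the origin to the lower end of this segment, and rotate so that the maximum of $u$ on $\partial B_1$ is attained at $e_N$. Then
$$
u(e_N)=u(0)+1-\gamma,\qquad0\le\gamma\le2m^2/L^2.
$$
Let $k^2:=9/10$, $h:=\sqrt{(z-\frac12)^2+k^2|x'|^2}$ and $\psi:=u(e_N)-\frac12+h$. On $\overline{B_1}$ we have $h\le\frac32$ and
$$
(\tfrac12+h)^2-|x|^2=h-(z-\tfrac12)-(1-k^2)|x'|^2\ge\Big(\frac{k^2}3-1+k^2\Big)|x'|^2=\frac{|x'|^2}5.
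$$
Hence $\psi\ge u(0)-\gamma+|x|+|x'|^2/15$ on $\overline{B_1}$. It follows that $u\le\psi$ on $\partial B_1$, and that $E:=\{x\in B_1:\psi<u\}$ is contained in $\{|x'|^2<15\gamma\}$. Lemma \ref{cut} gives a function $v=u_\sigma$ with
$$
|\sigma-\varrho_0|(\R^N)\le C\gamma^{(N-2)/2}+2|\varrho_0|(B_1)\le C/m.
$$
On the segment from $e_N$ to $e_N/2$ we have $\psi=u(e_N)-|x-e_N|\le u$. So this segment is light for $v$.

{\it Step 3: Inserting a dipole.} Let $\varrho_1$ be the restriction of $\varrho_0$ to $\R^N\setminus B_2$. Choose $A=C/m$ with $A\ge|\sigma-\varrho_1|(\R^N)$, and set $\varrho:=\varrho_1+A(\delta_{e_N}-\delta_{e_N/2})$. Let $\varphi:=u_\sigma-u_\varrho$, and suppose that $s:=\varphi(e_N/2)<t:=\varphi(e_N)$. Then $T:=\varphi^{[s,t]}$ satisfies
$$
\langle\sigma-\varrho,T\rangle=\langle\sigma-\varrho_1,T\rangle-A(t-s)\le0,
$$
against Lemma \ref{level}. Hence $u_\varrho$ has a light segment from $e_N$ down to $e_N/2$.

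{\it Step 4: Conclusion.} In both cases $\varrho$ consists of at most $C_1m^{1/\nu}$ charges, of size at most $C/m$ and with $d_0\ge\frac12$. By Proposition \ref{regular}, $u_\varrho$ has a light segment from a positive charge down to a negative one. Increase the moduli of these two charges by $1/m$. By Lemma \ref{string}, the minimizer does not change and there is no weak solution. For large $n$, it remains to take the largest $m$ with $C_1m^{1/\nu}\le n$.
\end{proof}

\end{document}
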